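\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Quantum annealing in symmetric subspaces:\\
the diameter of the drive graph sets the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum annealing (QA) with an XY drive Hamiltonian conserves the total magnetization, and small simulations suggest that this reduces non-adiabatic transitions. However, the known general guarantees for the energy gap use a field that breaks the symmetry. Here, we determine which XY drivers guarantee a gap inside the symmetric subspace. We treat all sign-free easy-plane XXZ models of $L$ spins, on arbitrary graphs and with arbitrary longitudinal fields. For a driver of amplitude $\lambda$ on a graph of diameter $D$, we prove that the worst-case gap at small $\lambda$ is $\lambda^{D}$ in every sector, up to factors $L^{O(D)}$. At inverse-polynomial amplitudes, the gap is therefore inverse polynomial if and only if $D=O(1)$. When the degree, the local energy scale, and $1/\lambda$ are polylogarithmic, the exact condition is $D=O(\ln L/\ln\ln L)$. In particular, the ring driver can have an exponentially small gap, whereas a star with $L-1$ couplers always reaches an energy error $\epsilon$ in a time polynomial in $L$ and $1/\epsilon$, also under inverse-polynomially weak dephasing.
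\end{abstract}

\maketitle

\section{Introduction}

Quantum annealing (QA) prepares a ground state by slowly deforming a simple Hamiltonian into the one of interest \cite{KN,Farhi}. It was introduced for optimization and has since been used to simulate magnetic systems \cite{King,Harris}. Its running time is controlled by the energy gap, which depends on the drive Hamiltonian.

Drivers that conserve the total magnetization $S_z$ were proposed as a way to impose constraints \cite{Hen,Kudo}, and the role of their connectivity has been studied in that setting \cite{He,Awasthi,Gupta}. Imoto, Seki, and Matsuzaki \cite{ISM} proposed such a driver, the XY ring, to suppress non-adiabatic transitions for quantum problem Hamiltonians. In simulations of a spin star and an XXZ chain with about four spins, it reduced the energy error by factors of roughly three and ten. For the uniform XXZ chain, preparation within a sector has also been analyzed with the Bethe ansatz \cite{Lutz}.

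Rigorous results for general graphs have appeared recently. Bravyi, Gosset, Liu, and Wong \cite{BGLW} proved that a field $\mu$ opens a gap of at least $2\mu$ in any Suzuki--Fisher Hamiltonian. Rayudu and Takahashi \cite{RT} independently obtained a bound linear in $\mu$. Wei \cite{Wei} extended the former bound to complex generators and proved that the sector ground energies are convex in the magnetization. Chen and Liu \cite{CL} gave classical algorithms for related ground energies. Their proof uses a Poincar\'e inequality for dynamics that add or remove one particle.

However, for the easy-plane models considered here, the field in these gap bounds is transverse. The bounds are zero whenever $S_z$ is conserved. They thus leave open whether QA in a symmetric subspace remains efficient for large systems, and which driver should be used.

In this paper, we answer both questions for all sign-free easy-plane XXZ models. We bound the gap in every sector from below in terms of the diameter of the drive graph. We also construct problem Hamiltonians showing that the resulting conditions on the diameter are necessary. This classifies the XY drivers in two regimes of accuracy. To our knowledge, neither the bounds nor the classification were known. All results are analytical.

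Section~\ref{sec:qa} fixes the annealing protocol, and Sec.~\ref{sec:method} introduces the drivers and states the results. Section~\ref{sec:results} contains the proofs, followed by applications to the two models of Ref.~\cite{ISM}. Section~\ref{sec:conclusion} summarizes the work and its limits.

\section{Quantum annealing}\label{sec:qa}

In this section, we recall the setting of Ref.~\cite{ISM}. A system of $L\ge2$ spins evolves under
\begin{align}
 H(s)=(1-s)H_{\rm D}+sH_{\rm P},\qquad s=t/T,\label{eq:path}
\end{align}
where $H_{\rm D}$ is the drive Hamiltonian, $H_{\rm P}$ is the problem Hamiltonian, and $T$ is the annealing time. Dephasing at rate $\gamma$ is described by
\begin{align}
 \frac{d\rho}{dt}=-i[H,\rho]+\gamma\sum_{j=1}^L(\sigma_j^z\rho\sigma_j^z-\rho).\label{eq:gksl}
\end{align}
We write $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$ and $n_j=\sigma_j^+\sigma_j^-$, and we call an up spin a particle. If both Hamiltonians commute with $S_z$, Eq.~(\ref{eq:gksl}) preserves the sector with $k$ particles.

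We fix $1\le k\le L-1$, since the other two sectors are one dimensional. All spectra below refer to this sector. The initial state is the ground state of $H_{\rm D}$, and the estimation error is
\begin{align}
 \mathcal E={\rm Tr}[\rho(T)H_{\rm P}]-E_{\rm P},
\end{align}
where $E_{\rm P}$ is the lowest energy of $H_{\rm P}$. The overall ground energy is obtained by repeating QA for each $k$.

\section{Method}\label{sec:method}

In this section, we define the models and state our results. Let $F_{ij}=\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+$. We call a Hamiltonian \emph{admissible} if, up to a constant,
\begin{align}
 &H=\sum_{i<j}(-J_{ij}F_{ij}+V_{ij}n_in_j)+\sum_i h_in_i,\nonumber\\
 &|V_{ij}|\le2J_{ij}.\label{eq:class}
\end{align}
These are the XXZ models with ferromagnetic in-plane couplings, bond anisotropies in $[-1,1]$, and arbitrary longitudinal fields. A sublattice rotation brings the corresponding bipartite antiferromagnets into this form.

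For a connected graph $G$ on the $L$ sites, with edge set $E$ and diameter $D$, we use the driver
\begin{align}
 H_{\rm D}=gH_G,\qquad H_G=-\sum_{\{i,j\}\in E}F_{ij},\qquad g>0.
\end{align}
If $H_{\rm P}$ is admissible, so is the whole path (\ref{eq:path}).

Let $\Gamma$ be the difference between the two lowest eigenvalues of $H$. We need two energy scales. The first, $W$, is any upper bound on the width of the spectrum. The second, $\Lambda$, is any upper bound on the local strength $\max_i[|h_i|+\sum_j(J_{ij}+|V_{ij}|)]$.

\begin{theorem}\label{thm:lower}
Let $H$ be admissible, with $J_{ij}\ge\lambda>0$ on the edges of $G$. Then, in every sector,
\begin{align}
 \Gamma\ge\frac{8\lambda}{D^3L^3}\Bigl(\frac{\lambda}{W}\Bigr)^{D-1}.\label{eq:a}
\end{align}
With $m=\lceil D+3+4\ln L\rceil$, we also have
\begin{align}
 \Gamma\ge\frac{\Lambda}{3200\,L^{24}}\Bigl(\frac{\lambda}{14\Lambda mD}\Bigr)^{2D}.\label{eq:b}
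\end{align}
\end{theorem}

The first bound has the optimal power of $\lambda$, as the next theorem shows. The second avoids the extensive scale $W$.

\begin{theorem}\label{thm:upper}
Let $G$ have maximum degree $b$, put $\kappa=\min(|E|,kb)$, and suppose that $0<\lambda\kappa\le1/4$. There are fields $|h_i|\le1$ such that $\lambda H_G+\sum_ih_in_i$ satisfies
\begin{align}
 \Gamma\le3\lambda(\lambda\kappa)^{D-1}
\end{align}
in the sector $k$.
\end{theorem}

Up to a factor $s$, the path (\ref{eq:path}) is $H_{\rm P}+\lambda H_G$ with $\lambda=g(1-s)/s$. Let $\Gamma_G(\lambda)$ be the infimum of its gap over all sectors and over a given set of problem Hamiltonians.

\begin{corollary}\label{cor:class}
Consider a family of drive graphs with $L\to\infty$.

(i) Allow all admissible $H_{\rm P}$ with coefficients of modulus at most one. Then $\Gamma_G(L^{-a})\ge L^{-O(1)}$ for every fixed $a>0$ if and only if $D=O(1)$.

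(ii) Fix $c>0$, suppose that $b\le(\ln L)^c$, and allow all admissible $H_{\rm P}$ of local strength at most $(\ln L)^c$. Then $\Gamma_G((\ln L)^{-a})\ge L^{-O(1)}$ for every fixed $a>0$ if and only if $D=O(\ln L/\ln\ln L)$.
\end{corollary}

The driver shifts energies by at most $\lambda|E|$. Case (i) therefore corresponds to an inverse-polynomial error in the total energy, and case (ii) to an inverse-polylogarithmic error per spin. The last theorem makes this connection for the linear schedule.

\begin{theorem}\label{thm:error}
Let $K$ bound the spectral widths of $H_{\rm P}$ and $H_{\rm D}$. Let $0<\delta<1$, and let $\Gamma_\delta>0$ bound the gap of $H(s)$ from below for $s\le1-\delta$. Then
\begin{align}
 \mathcal E\le2\delta K+\frac{81K^5}{T^2\Gamma_\delta^6}+\gamma LTK.\label{eq:error}
\end{align}
For admissible $H_{\rm P}$, one may take $\Gamma_\delta$ from Theorem~\ref{thm:lower} with $\lambda=\delta g$ and $W=K$.
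\end{theorem}

For $0<\epsilon<K$, we thus obtain $\mathcal E\le\epsilon$ if
\begin{align}
 \delta=\frac{\epsilon}{6K},\quad
 T=\frac{16K^{5/2}}{\epsilon^{1/2}\Gamma_\delta^3},\quad
 \gamma\le\frac{\epsilon}{3LTK}.\label{eq:choice}
\end{align}
No assumption on the gap of $H_{\rm P}$ is needed. Three drivers illustrate the results.

\emph{Star.} Here $D=2$ for $L\ge3$, so $\Gamma_\delta=\delta^2g^2/(L^3K)$. The time $T$ is polynomial in $L$, $K$, $1/g$, and $1/\epsilon$. The star has $L-1$ couplers, the fewest that connect the sites.

\emph{Tree.} A balanced tree with branching number $\lceil\ln L\rceil$ satisfies condition (ii). For $g=1$ and problems of polylogarithmic local strength, it reaches any inverse-polylogarithmic error per spin in polynomial time. Each spin has only $O(\ln L)$ couplers.

\emph{Ring.} For the driver of Ref.~\cite{ISM}, Theorem~\ref{thm:upper} with $k=1$ gives problems with $\Gamma\le3\lambda(2\lambda)^{\lfloor L/2\rfloor-1}$ whenever $\lambda\le1/8$. Conservation of $S_z$ alone therefore does not prevent exponentially small gaps.

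\section{Analytical results}\label{sec:results}

This section proves the statements above. We label basis states by the set $S$ of occupied sites. We write $S\sim S'$ if $S'$ arises from $S$ by moving one particle to any empty site.

Under the assumptions of Theorem~\ref{thm:lower}, the Perron--Frobenius theorem gives a unique ground state with amplitudes $\psi_S>0$ and energy $E_0$. We first derive a variance inequality for $\psi$ that does not involve $G$. We then compare the moves $S\sim S'$ with hops along $G$.

\subsection{Structure of the ground state}

We use Lorentzian polynomials, a class of homogeneous polynomials with nonnegative coefficients. A polynomial is multiaffine if it has degree at most one in each variable. We need the following facts from Ref.~\cite{BH}, with zero included in the class.

(L1) Linear forms with nonnegative coefficients are Lorentzian. A quadratic form with nonnegative coefficients is Lorentzian if and only if its Hessian has at most one positive eigenvalue.

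(L2) The class is closed under limits, products, derivatives in nonnegative directions, and nonnegative linear substitutions. The last operation includes setting a variable to zero.

(L3) A degree-preserving linear map $\mathcal T$ on multiaffine polynomials preserves the class if its symbol $\sum_A\mathcal T(z^A)w^{A^c}$ is Lorentzian. Here $z^A=\prod_{i\in A}z_i$, and $A^c$ is the complement of $A$.

The first lemma is of a known type \cite{BBL,Wei}; we give the short proof.

\begin{lemma}\label{lem:lor}
Identify $\ket S$ with $z^S$. For admissible $H$ and $t\ge0$, the map $e^{-tH}$ preserves Lorentzian polynomials. Under the assumptions of Theorem~\ref{thm:lower}, both $\sum_S\psi_Sz^S$ and $\sum_S\psi_Sz^{S^c}$ are Lorentzian.
\end{lemma}

\begin{proof}
For a bond with couplings $J,V$ and small $\tau>0$, put $\alpha=1-\tau V/2$. Consider the gate
\begin{align*}
 1&\mapsto1,& z_i&\mapsto z_i+\tau Jz_j,\\
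 z_iz_j&\mapsto\alpha^2z_iz_j,& z_j&\mapsto z_j+\tau Jz_i.
\end{align*}
Its symbol is $\prod_{l\ne i,j}(z_l+w_l)$ times a quadratic form. After the rescaling $w\to\alpha^{1/2}w$, $z\to\alpha^{-1/2}z$, this form is
\begin{align*}
 \alpha(w_iw_j+z_iz_j)+(w_jz_i+w_iz_j)+\tau J(w_iz_i+w_jz_j).
\end{align*}
Its Hessian has the eigenvalues $\alpha+1+\tau J$, $\tau J-\alpha-1$, and $\pm(\alpha-1)-\tau J$. Only the first is positive, because $|V|\le2J$. The gate thus preserves the class, as does the rescaling $z_i\to e^{-\tau h_i}z_i$.

The product of all these maps is $1-\tau H+O(\tau^2)$, and the Trotter limit gives the first claim. Applying $e^{-t(H-E_0)}$ to a monomial and letting $t\to\infty$ gives a positive multiple of $\sum_S\psi_Sz^S$. Finally, flipping all spins preserves $J_{ij}$ and $V_{ij}$, which gives the claim for $\sum_S\psi_Sz^{S^c}$.
\end{proof}

\subsection{Variance inequality}

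The next lemma bounds a difference of two averages by means of a flow. The idea of balancing the flow one coordinate at a time, and bounding its cost by the Lorentzian signature, is adapted from work on counting common bases of matroids \cite{OAI}. We claim no novelty for this technique and prove the form that we need.

Let $P$ be a multiaffine Lorentzian polynomial of degree $n+1$ in the variables $z_+,z_-,x_1,y_1,\dots,x_n,y_n$. For $X\subseteq\{1,\dots,n\}$, put $M_X=\prod_{i\in X}y_i\prod_{i\notin X}x_i$. With $[M]P$ denoting the coefficient of a monomial $M$, define
\begin{align*}
 p_\pm(X)&=[z_\pm M_X]P,\qquad Z_\pm=\sum_Xp_\pm(X),\\
 c(X,q)&=[y_qM_X]P\qquad(q\notin X),\\
 \eta_q&=\sum_{X\not\ni q}[z_+z_-M_X/x_q]P,\qquad\eta=\sum_q\eta_q.
\end{align*}
We regard $c(X,q)$ as the conductance of the hypercube edge from $X$ to $X\cup q$. We assume $Z_\pm>0$ and write $\langle\cdot\rangle_\pm$ for the averages with weights $p_\pm/Z_\pm$.

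\begin{lemma}\label{lem:flow}
For every real function $f$ on the hypercube,
\begin{align*}
 &Z_+Z_-(\langle f\rangle_+-\langle f\rangle_-)^2\\
 &\qquad\le\eta\sum_{X,\,q\notin X}c(X,q)[f(X\cup q)-f(X)]^2.
\end{align*}
\end{lemma}

\begin{proof}
Evolving $P$ for a short imaginary time under the XY model on the complete graph of its variables makes all multiaffine coefficients of degree $n+1$ positive. By Lemma~\ref{lem:lor} and continuity, we may assume this positivity.

A \emph{cell} $C$ of level $r$ is a subcube in which the membership of $1,\dots,r$ is fixed. For each $i\le r$, differentiate $P$ in $y_i$ if $i$ is a member and in $x_i$ otherwise. Rename the other variable of that pair $z_i$, and let $z=(z_+,z_-,z_1,\dots,z_r)$. To \emph{contract} a site $i>r$ means to apply $\partial_{x_i}+\partial_{y_i}$ and then set $x_i=y_i=0$. All these operations preserve the Lorentzian property.

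Contracting every site $i>r$ leaves a linear form $w_C(z)$. Its coefficient of $z_\pm$ is $\sum_{X\in C}p_\pm(X)$. Its coefficient of $z_i$ is the total conductance of the edges that leave $C$ in direction $i$. If for one site $q>r$ we set $x_q=y_q=0$ instead of contracting, we obtain a quadratic form $Q_C^q(z)$.

Let $C_0$ and $C_1$ be the halves of $C$ without and with the element $p=r+1$. Contracting only the sites beyond $p$ gives the Lorentzian quadratic form
\begin{align}
 Q_C^p(z)+x_pw_0(z)+y_pw_1(z)+d\,x_py_p.\label{eq:quad}
\end{align}
Here $d>0$ is the total conductance between the halves. Moreover, $w_C=w_0+w_1$, $w_{C_0}=w_0+dz_p$, and $w_{C_1}=w_1+dz_p$.

We now assign to each cell a vector $u(C)$ with $w_C(u(C))=0$. At level zero we take $u_\pm=\pm1/Z_\pm$. Given $u=u(C)$, put $a=w_0(u)=-w_1(u)$ and
\begin{align*}
 u(C_0)=(u,-a/d),\qquad u(C_1)=(u,a/d).
\end{align*}
Both vectors satisfy the required condition. On each edge from $C_0$ to $C_1$, we place the flow $j(X,p)=(a/d)\,c(X,p)$.

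At level $n$, the condition $w_C(u(C))=0$ says that the net flow out of $X$ is $p_+(X)/Z_+-p_-(X)/Z_-$. By summation by parts and the Cauchy--Schwarz inequality, it suffices to show that
\begin{align}
 \sum_{\rm edges}\frac{j^2}{c}=\sum_{C\text{ of level}<n}\frac{a^2}{d}\le\frac{\eta}{Z_+Z_-}.\label{eq:cost}
\end{align}

The form (\ref{eq:quad}) is positive at $(z,x_p,y_p)=(0,1,1)$. The vector $(u,a/d,-a/d)$ is orthogonal to this one with respect to the Hessian. By (L1), the form is nonpositive there, which means
\begin{align}
 a^2/d\le-Q_C^p(u(C)).\label{eq:sig}
\end{align}

For $q>p$, expansion in $x_p$ and $y_p$ shows that
\begin{align*}
 Q^q_{C_0}+Q^q_{C_1}\quad\text{is built from}\quad
 Q^q_{C_\nu}=Q_\nu(z)+z_pw'(z),
\end{align*}
where $\nu=0,1$, $Q_0+Q_1=Q_C^q$, and the linear form $w'$ is the same for both halves. The two values of $z_p$ are opposite, so the terms with $w'$ cancel. Hence $\sum_CQ_C^q(u(C))$ takes the same value on all levels below $q$. At level zero, $Q^q=\eta_qz_+z_-$, so this value is $-\eta_q/(Z_+Z_-)$. Summing Eq.~(\ref{eq:sig}) over all cells proves Eq.~(\ref{eq:cost}).
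\end{proof}

\begin{lemma}\label{lem:var}
Let $\psi$ be positive on the $k$-subsets of $L$ sites, and suppose that both polynomials in Lemma~\ref{lem:lor} are Lorentzian. For a real function $f$ with mean $\bar f$ under the weights $\psi_S^2$,
\begin{align}
 \sum_S\psi_S^2(f_S-\bar f)^2\le\frac L4\sum_{S\sim S'}\psi_S\psi_{S'}(f_S-f_{S'})^2,\label{eq:var}
\end{align}
where each unordered pair is counted once.
\end{lemma}

\begin{proof}
We use induction on $L$, splitting the variance as in Ref.~\cite{JSTV}. The cases $k=0$ and $k=L$ are trivial. Otherwise, apply Lemma~\ref{lem:flow} with $n=L-1$, $z_+=y_L$, $z_-=x_L$, and
\begin{align*}
 P=\Bigl(\sum_A\psi_Ax^{A^c}\Bigr)\Bigl(\sum_B\psi_By^B\Bigr).
\end{align*}
This gives $p_+(X)=\psi_{X\cup L}^2$, $p_-(X)=\psi_X^2$, and $c(X,q)=\psi_{X\cup L}\psi_{X\cup q}$, where $\psi$ is zero on sets of the wrong size. It also gives $\eta=\sum c(X,q)$. As the function on the hypercube we take $f_{X\cup L}$ for $|X|=k-1$, $f_X$ for $|X|=k$, and zero elsewhere.

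Each set of size $k-1$ meets $L-k$ edges with $c>0$, and each set of size $k$ meets $k$ of them. Therefore
\begin{align*}
 \eta\le\sqrt{k(L-k)Z_+Z_-}\le\tfrac L4(Z_++Z_-).
\end{align*}
The left side of Eq.~(\ref{eq:var}) is the sum of the two analogous quantities with site $L$ occupied or empty, plus
\begin{align*}
 \frac{Z_+Z_-}{Z_++Z_-}(\langle f\rangle_+-\langle f\rangle_-)^2.
\end{align*}
By Lemma~\ref{lem:flow}, this last term is bounded by the part of the right side in which the occupation of site $L$ changes. By (L2), both restrictions of $\psi$ satisfy the induction hypothesis. Their contributions are bounded by the remaining pairs.
\end{proof}

\subsection{Gap bound from the spectral width}\label{sec:a}

In this subsection, we prove Eq.~(\ref{eq:a}) by path comparison \cite{DSC}. For $\phi_S=f_S\psi_S$, the eigenvalue equation gives
\begin{align}
 \bra\phi(H-E_0)\ket\phi=\sum_{S\sim S'}J_{SS'}\psi_S\psi_{S'}(f_S-f_{S'})^2,\label{eq:dirichlet}
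\end{align}
where $J_{SS'}=-\bra SH\ket{S'}\ge0$. It also gives
\begin{align}
 \lambda\psi_{S'}\le(\bra SH\ket S-E_0)\psi_S\le W\psi_S\label{eq:harnack}
\end{align}
whenever $S$ and $S'$ differ by a hop along $G$. Using this in both directions shows that $W\ge\lambda$.

For each pair $i<j$, fix a shortest path in $G$ from $i$ to $j$, of length $\ell\le D$. Suppose that $S'$ arises from $S$ by moving a particle from $i$ to $j$. We realize this move by hops as follows. The last particle on the path walks to $j$. The preceding particle then walks to the site from which the last one started, and so on, until the particle at $i$ has moved.

This gives a route $S=S_0,\dots,S_\ell=S'$ that uses each edge of the path once. Applying Eq.~(\ref{eq:harnack}) from both ends, we find
\begin{align*}
 \psi_S\psi_{S'}\le(W/\lambda)^{D-1}\psi_{S_r}\psi_{S_{r+1}}
\end{align*}
for every $r<\ell$. In addition,
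\begin{align*}
 (f_S-f_{S'})^2\le D\sum_r(f_{S_r}-f_{S_{r+1}})^2.
\end{align*}

Given $i$, $j$, and the transition $\{S_r,S_{r+1}\}$, the set $S$ is determined by the start and the goal of the walking particle. A transition therefore lies on at most $D^2L^2/2$ routes. Equations (\ref{eq:var}) and (\ref{eq:dirichlet}) now give, for $\phi\perp\psi$,
\begin{align*}
 \|\phi\|^2\le\frac{D^3L^3}{8\lambda}\Bigl(\frac W\lambda\Bigr)^{D-1}\bra\phi(H-E_0)\ket\phi.
\end{align*}
This proves Eq.~(\ref{eq:a}).

\subsection{Gap bound from the local strength}

In this subsection, we prove Eq.~(\ref{eq:b}). We avoid the pointwise bound (\ref{eq:harnack}) by inserting the hops of a route into imaginary-time trajectories.

Shift $H$ so that $E_0=0$, normalize $\psi$, and put $\pi_S=\psi_S^2$ and $t_0=1/(4\Lambda)$. Let $A$ be a set of configurations with $0<\pi(A)\le1/2$, and let $\phi$ be the restriction of $\psi$ to $A$. The function
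\begin{align}
 \mathcal Q(t)=\bra\phi(1-e^{-tH})\ket\phi=\sum_{S'\notin A}\psi_{S'}(e^{-tH}\phi)_{S'}\label{eq:Q}
\end{align}
is nondecreasing in $t$. Let $\Phi$ be the minimum of $\mathcal Q(t_0)/\pi(A)$ over all such $A$.

Cheeger's inequality \cite{SJ}, applied to the reversible Markov kernel $\psi_S^{-1}\bra Se^{-t_0H}\ket{S'}\psi_{S'}$, states that $1-e^{-t_0\Gamma}\ge\Phi^2/2$. Hence $\Gamma\ge2\Lambda\Phi^2$, and it suffices to prove
\begin{align}
 \frac{\mathcal Q(t_0)}{\pi(A)}\ge\frac1{80L^{12}}\Bigl(\frac{\lambda}{14\Lambda mD}\Bigr)^D.\label{eq:goal}
\end{align}
Since $\lambda\le\Lambda$, we may assume $\mathcal Q(t_0)\le\pi(A)/(16L^8)$.

First, we find a pair of sites whose exchange often leaves $A$. Let $\mathcal M$ be the sum of $\min(\pi_S,\pi_{S'})$ over $S\in A$ and $S'\notin A$ with $S\sim S'$. We claim that
\begin{align}
 \mathcal M\ge4\pi(A)/L^6.\label{eq:M}
\end{align}
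This is clear if $\mathcal M>\pi(A)/2$, so suppose otherwise. Let $B$ consist of those $S\in A$ that have a neighbor $S'\notin A$ with $\psi_{S'}\ge\psi_S$. Then $\pi(B)\le\mathcal M$, and the indicator of $A\setminus B$ has variance at least $\pi(A)/4$.

Each configuration has at most $L^2/4$ neighbors. By the Cauchy--Schwarz inequality, the sum of $\psi_S\psi_{S'}$ from $A\setminus B$ to $B$ is at most $(L^2/4)\sqrt{\pi(A)\mathcal M}$. The same bound holds for the sum from $A\setminus B$ to the complement of $A$, because there $\pi_{S'}=\min(\pi_S,\pi_{S'})$. Lemma~\ref{lem:var} gives $\pi(A)\le(L^3/2)\sqrt{\pi(A)\mathcal M}$, which is Eq.~(\ref{eq:M}).

Consequently, there is an ordered pair $(i,j)$ with
\begin{align}
 \sum_{S\in\mathcal C}\min(\pi_S,\pi_{S'})\ge4\pi(A)/L^8.\label{eq:pair}
\end{align}
Here $S'$ is obtained from $S$ by moving a particle from $i$ to $j$, and $\mathcal C$ is the set of $S\in A$ for which this move is possible and $S'\notin A$.

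Second, we freeze the sites of the chosen path between $i$ and $j$. Let $R$ be its vertex set, so that $|R|\le2D$. Define $H'=H+Y$, where $Y$ is the sum of $J_{pq}F_{pq}$ over all bonds that touch $R$. Then $H'$ has no hopping on these bonds. Its off-diagonal entries are still nonpositive, so $H'\ge0$ by the variational principle applied to nonnegative vectors.

We compare $H'$ with $H$ by a locality estimate of the kind used in Ref.~\cite{AKL}. The $n$-fold commutator of $H$ with $F_{pq}$ has norm at most $(2\Lambda)^n(n+1)!$, since each commutator enlarges the support of a term by at most one site. Summing the series gives
\begin{align*}
 \|e^{tH}Ye^{-tH}\|\le2\Lambda D(1-2\Lambda t)^{-2}\qquad(0\le t\le t_0).
\end{align*}
The operator $U(t)=e^{tH'}e^{-tH}$ obeys $\dot U=Ue^{tH}Ye^{-tH}$. Integration yields $\|U(t_0)\|\le e^D$.

Split $\phi=\phi_<+\phi_>$ at the energy $1/t_0$ of $H$. Then $\|\phi_>\|^2\le2\mathcal Q(t_0)$ and $\|e^{t_0H'}\phi_<\|\le e^{D+1}\|\phi\|$. Put $\tau=t_0/m$ and $\chi=(1-e^{-\tau H'})^m\phi$. For $x\ge0$, we have $(1-e^{-\tau x})^m\le\min(1,e^{t_0x-m})$. By the choice of $m$,
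\begin{align}
 \|\chi\|\le e^{-2}L^{-4}\sqrt{\pi(A)}+\sqrt{2\mathcal Q(t_0)}.\label{eq:chi}
\end{align}

Call $S\in A$ \emph{$r$-good} if
\begin{align}
 (e^{-r\tau H'}\phi)_S\ge2^{-m-1}\psi_S.\label{eq:good}
\end{align}
If $S$ is not $r$-good for any $r\in\{1,\dots,m\}$, the binomial expansion gives $\chi_S\ge\psi_S/2$. By Eq.~(\ref{eq:chi}), such configurations have total weight at most
\begin{align*}
 4\|\chi\|^2\le\pi(A)/L^8+16\mathcal Q(t_0)\le2\pi(A)/L^8.
\end{align*}
Thus, for some $r$, the $r$-good configurations contribute at least $2\pi(A)/(mL^8)$ to Eq.~(\ref{eq:pair}). We fix this $r$ and put $t=r\tau$.

Third, we insert the route. In the Dyson expansion of $e^{-tH}$ or $e^{-tH'}$, a trajectory has a positive weight. This weight is the product of its hopping amplitudes times $\exp(-\int\text{diagonal energy})$.

Take a trajectory of $H'$ that starts at $S\in\mathcal C$, together with $\ell$ ordered times in $[0,t]$. Construct a trajectory of $H$ that starts at $S'$ and makes the same hops outside $R$. At the chosen times, it follows the route of Sec.~\ref{sec:a} from $S'$ to $S$ inside $R$. The two trajectories end in the same configuration, and the construction is injective.

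Their diagonal energies differ by at most $\Lambda|R|\le2\Lambda D$, because the configurations differ only on $R$. Integrating over the $\ell$ times, and using $\tau\le t\le t_0$, we obtain
\begin{align*}
 (e^{-tH}\phi)_{S'}&\ge e^{-D/2}\frac{(\lambda t)^\ell}{\ell!}(e^{-tH'}\phi)_S\\
 &\ge e^{-D/2}\Bigl(\frac{\lambda\tau}{D}\Bigr)^D(e^{-tH'}\phi)_S.
\end{align*}
The map $S\mapsto S'$ is injective on $\mathcal C$, and $\psi_S\psi_{S'}\ge\min(\pi_S,\pi_{S'})$. Equations (\ref{eq:Q}) and (\ref{eq:good}) therefore give
\begin{align*}
 \frac{\mathcal Q(t_0)}{\pi(A)}\ge\frac{2^{-m}e^{-D/2}}{mL^8}\Bigl(\frac{\lambda}{4\Lambda mD}\Bigr)^D.
\end{align*}
Finally, $m\le5L$, $2^m\le16L^32^D$, and $8\sqrt e<14$. This proves Eq.~(\ref{eq:goal}) and completes the proof of Theorem~\ref{thm:lower}.

\subsection{Problems with small gaps}

In this subsection, we prove Theorem~\ref{thm:upper} by tuning two distant wells into resonance. Choose sites $u$ and $v$ at distance $D$, and a set $I$ of $k-1$ other sites. Put $h_i=-1$ on $I$, $h_u=x$, $h_v=-x$, and $h_i=1$ elsewhere, with $|x|\le1/4$.

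After adding the constant $k-1$, the configurations $S_u=I\cup u$ and $S_v=I\cup v$ have diagonal energies $x$ and $-x$. All other diagonal energies are at least one, and $E_0\le0$.

Let $N=-H_G$, a nonnegative matrix with row sums at most $\kappa$. On the configurations other than $S_u$ and $S_v$, the matrix $H-E_0$ is positive definite. Its inverse is nonnegative and entrywise at most $\sum_{n\ge0}(\lambda N)^n$, with $N$ restricted to those configurations. Eliminating them gives the Schur complement
\begin{align*}
 M(x)=\begin{pmatrix}x-E_0-\Sigma_u&-\theta\\-\theta&-x-E_0-\Sigma_v\end{pmatrix}.
\end{align*}
Its entries are continuous in $x$, and $0\le\Sigma_u,\Sigma_v\le\sum_{n\ge2}(\lambda\kappa)^n\le1/12$.

At least $D$ hops separate $S_u$ from $S_v$, because one hop changes $\sum_{i\in S}{\rm dist}(i,u)$ by at most one. Hence
\begin{align*}
 0\le\theta\le\sum_{n\ge D}\lambda^n\kappa^{n-1}\le\tfrac43\lambda(\lambda\kappa)^{D-1}.
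\end{align*}
The difference of the diagonal entries of $M(x)$ changes sign on $[-1/4,1/4]$. Choose $x$ where it vanishes. Since $M(x)$ is positive semidefinite and singular, its eigenvalues are then $0$ and $2\theta$.

Every vector $\xi\in\mathbb R^2$ extends linearly to a state of norm at least $\|\xi\|$ on which the quadratic form of $H-E_0$ equals $\xi^{\sf T}M\xi$. The min--max principle gives $\Gamma\le2\theta$, which proves the theorem.

Corollary~\ref{cor:class} now follows. Sufficiency is Eq.~(\ref{eq:a}) with $W=O(L^2)$ in case (i), and Eq.~(\ref{eq:b}) with polylogarithmic $\Lambda$ in case (ii). For necessity in case (i), take $\lambda=L^{-3}$ in Theorem~\ref{thm:upper}, which gives $\Gamma\le3L^{-D}$. In case (ii), take $k=1$ and $\lambda=(\ln L)^{-c-1}$, which gives $\Gamma\le3(\ln L)^{1-D}$ for large $L$.

\subsection{Estimation error}

In this subsection, we prove Theorem~\ref{thm:error}. Shift $H_{\rm P}$ and $H_{\rm D}$ so that their spectra lie in $[0,K]$. Then $0\le H(s)\le K$ and $\|\partial_sH\|\le K$.

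First let $\gamma=0$. For a linear path with a simple ground state, Theorem 3 of Ref.~\cite{JRS} bounds the norm of the excited component at $s$ by
\begin{align*}
 \frac1T\left[\frac{K}{\Gamma(0)^2}+\frac{K}{\Gamma(s)^2}+\int_0^s\frac{7K^2}{\Gamma(s')^3}\,ds'\right].
\end{align*}
At $s=1-\delta$, this is at most $9K^2/(T\Gamma_\delta^3)$. The ground energy there is at most $E_{\rm P}+\delta K$. During the rest of the schedule, $d\langle H\rangle/ds=\langle\partial_sH\rangle$, so the mean energy changes by at most $\delta K$. This gives the first two terms of Eq.~(\ref{eq:error}).

The dissipator has induced trace norm at most $2\gamma L$. By Duhamel's formula, it changes the final state by at most $2\gamma LT$ in trace norm. The energy then changes by at most $\gamma LTK$, which is the last term.

For the star and the tree above, the initial state can itself be prepared in polynomial time without breaking the symmetry. Start from the product ground state of fields $h_i=\pm1$ that occupy $k$ sites. Raise the amplitude $\lambda$ of $H_G$ from $0$ to $g$, and then remove the fields. The gap is at least one for $\lambda\le1/(2|E|)$, by Weyl's inequality. It remains at least $1/2$ for $\lambda\le c_0/b$, where $c_0>0$ is an absolute constant \cite{BDL}. Theorem~\ref{thm:lower} covers the rest of this path.

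\subsection{Deformed spin star model}

The first model of Ref.~\cite{ISM}, with $L\ge3$ spins in total, has the form
\begin{align*}
 H_{\rm P}=\omega\sigma_0^z+\omega_1\sum_{j=1}^{L-1}\sigma_j^z+\sum_{j=1}^{L-1}(c_j\sigma_0^+\sigma_j^-+{\rm h.c.}).
\end{align*}
We allow any complex couplings with $|c_j|\ge c>0$. Local $z$ rotations replace $c_j$ by $-|c_j|$, which makes $H_{\rm P}$ admissible. We take the ring driver in this rotated frame.

In this model the problem Hamiltonian itself supplies a graph of diameter two. Equation (\ref{eq:a}) gives $\Gamma(s)\ge s^2c^2/(L^3K)$. At $s=0$, the free-fermion solution \cite{LSM} gives
\begin{align*}
 \Gamma(0)=4g\sin(\pi k/L)\sin(\pi/L)\ge16g/L^2.
\end{align*}
By Weyl's inequality, the gap is at least $8g/L^2$ for $s\le4g/(L^2K)$. Along the entire path, we therefore have
\begin{align}
 \Gamma(s)\ge\min\left\{\frac{8g}{L^2},\frac{16g^2c^2}{L^7K^3}\right\}.
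\end{align}
Without dephasing, the ring driver thus prepares the ground state of every sector with high fidelity in polynomial time.

\subsection{Random XXZ spin chain}

The second model of Ref.~\cite{ISM} is
\begin{align*}
 H_{\rm P}=\sum_{j=1}^{L-1}J_j(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta\sigma_j^z\sigma_{j+1}^z),
\end{align*}
with $0\le J_j\le2$ and $\Delta=0.7$. We allow any $|\Delta|\le1$, as well as bounded longitudinal fields.

Rotating every second spin by $\pi$ about the $z$ axis gives Eq.~(\ref{eq:class}) with hopping $2J_j$ and interaction $4\Delta J_j$. We take the star driver with $g=1$ in this frame, so that $K=O(L)$. Equation (\ref{eq:choice}) then gives $\mathcal E\le\epsilon$ for a time $T$ and an inverse dephasing rate $1/\gamma$ that are polynomial in $L$ and $1/\epsilon$. This holds for every realization of the disorder, including those with arbitrarily weak bonds.

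\section{Conclusion}\label{sec:conclusion}

We proved that the diameter of the drive graph controls the worst-case gap of QA in a symmetric subspace, for all sign-free easy-plane XXZ models with longitudinal fields. An inverse-polynomial gap is guaranteed exactly for bounded diameter at inverse-polynomial amplitudes. In the polylogarithmic regime, it is guaranteed exactly for $D=O(\ln L/\ln\ln L)$. Replacing the ring by a star turns the proposal of Ref.~\cite{ISM} into a scheme with a polynomial-time guarantee in every sector.

The powers of $L$ in our bounds are not optimized, and we do not claim a speedup over classical algorithms or over a suitably oriented transverse field. Theorem~\ref{thm:upper} concerns gaps and does not exclude fast diabatic schedules. It remains open whether a driver of bounded degree and logarithmic diameter guarantees an inverse-polynomial gap at constant amplitude. For bounded local strength, Eq.~(\ref{eq:b}) gives $L^{-O(\ln\ln L)}$ in that case.

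\begin{thebibliography}{99}
\bibitem{KN} T. Kadowaki and H. Nishimori, Phys. Rev. E \textbf{58}, 5355 (1998).
\bibitem{Farhi} E. Farhi, J. Goldstone, S. Gutmann, and M. Sipser, arXiv:quant-ph/0001106.
\bibitem{King} A. D. King \emph{et al.}, Nature \textbf{560}, 456 (2018).
\bibitem{Harris} R. Harris \emph{et al.}, Science \textbf{361}, 162 (2018).
\bibitem{Hen} I. Hen and F. M. Spedalieri, Phys. Rev. Applied \textbf{5}, 034007 (2016).
\bibitem{Kudo} K. Kudo, Phys. Rev. A \textbf{98}, 022301 (2018).
\bibitem{He} Z. He \emph{et al.}, arXiv:2305.03857.
\bibitem{Awasthi} A. Awasthi \emph{et al.}, arXiv:2605.02465.
\bibitem{Gupta} A. Gupta and S. R. Hassan, arXiv:2610.11262.
\bibitem{ISM} T. Imoto, Y. Seki, and Y. Matsuzaki, \emph{Quantum annealing with symmetric subspaces}, arXiv:2209.09575.
\bibitem{Lutz} M. Lutz, L. Piroli, G. Styliaris, and J. I. Cirac, arXiv:2503.21741.
\bibitem{BGLW} S. Bravyi, D. Gosset, Y. Liu, and B. Wong, \emph{Efficient quantum algorithm for Heisenberg spin systems}, arXiv:2607.14401.
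\bibitem{RT} C. Rayudu and J. Takahashi, \emph{Spectral gap of Lee-Yang Hamiltonians}, arXiv:2607.10765.
\bibitem{Wei} D. Wei, \emph{Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation}, arXiv:2609.26802.
\bibitem{CL} X. Chen and K. Liu, \emph{An FPRAS for counting common bases of two matroids}, arXiv:2610.06724.
\bibitem{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192}, 821 (2020), Sec.~2 and Theorem 3.2.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett, J. Amer. Math. Soc. \textbf{22}, 521 (2009).
\bibitem{OAI} OpenAI, \emph{Approximate counting of common bases of two matroids}, preprint (September 2026), github.com/openai/math.
\bibitem{JSTV} M. Jerrum, J.-B. Son, P. Tetali, and E. Vigoda, Ann. Appl. Probab. \textbf{14}, 1741 (2004).
\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. \textbf{3}, 696 (1993).
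\bibitem{SJ} A. Sinclair and M. Jerrum, Inf. Comput. \textbf{82}, 93 (1989).
\bibitem{AKL} I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.
\bibitem{JRS} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. \textbf{48}, 102111 (2007).
\bibitem{BDL} S. Bravyi, D. DiVincenzo, and D. Loss, Commun. Math. Phys. \textbf{284}, 481 (2008).
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961).
\end{thebibliography}

\end{document}
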